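\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ideal}[1]{\left\langle{#1}\right\rangle}
\newcommand{\proofPart}[1]{\medskip\noindent{\bf\boldmath #1:}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\eqp}{EQP}

\title{A Sylvester Formula for the\\ Linear Parametric Frobenius Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roune and Woods proved that if $a_1(t),\ldots,a_n(t)$ are linear (or quasi-linear) functions of $t$, then their Frobenius number eventually agrees with a quasi-polynomial of degree at most 2. We give a short proof from first principles. All of the semigroups in the family are projections of one fixed semigroup in the plane, and the Frobenius number can be read off from two consecutive points of a fiber. The result is a closed formula, extending Sylvester's formula for two generators, in which the degree and a period are visible.
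\end{abstract}

\section{Introduction}

For positive integers $a_1,\ldots,a_n$, write $\ideal{a_1,\ldots,a_n}$ for the semigroup of their nonnegative integer combinations. The \emph{Frobenius number} $F(a_1,\ldots,a_n)$ is the largest element of the group $\Z a_1+\cdots+\Z a_n$ that this semigroup misses; we do not require the $a_i$ to be relatively prime. For two generators there is Sylvester's formula
\[F(a,b)=\lcm(a,b)-a-b,\]
and the book \cite{RA05} surveys the general problem.

Now let the generators depend on a parameter $t\in\Z_+$. An integer-valued function $f$ is an \emph{eventual quasi-polynomial}, written $f\in\eqp$, if for some $m\in\Z_+$ it agrees, on each residue class modulo $m$, with a polynomial in $\Q[t]$ once $t$ is large. We call $m$ a \emph{period} of $f$, and the largest degree of these polynomials the \emph{degree} of $f$. Our purpose is to give a simple proof of the main theorem of Roune and Woods \cite[Theorem 1.2]{RW15}.

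\begin{theorem}\label{thm:main}
If $a_1,\ldots,a_n\in\eqp$ are eventually positive and of degree at most 1, then $F\big(a_1(t),\ldots,a_n(t)\big)$ is in $\eqp$ and has degree at most 2.
\end{theorem}

Outside of two easy cases, we prove this by exhibiting a formula,
\[F=\frac{c}{r}\,ab-a-b+\max_{\gamma}\big(\xi(\gamma)\,a+\eta(\gamma+w)\,b\big).\]
Here $a$ and $b$ are two of the generators, $r$ is the determinant of their coefficients, and $\gamma$ runs over a finite group. The group and the functions $\xi,\eta$ on it are independent of $t$, while $c$ and the shift $\gamma\mapsto\gamma+w$ depend only on $t\bmod r$. The following corollary, whose first statement is \cite[Corollary 1.4]{RW15}, then needs no separate analysis.

\begin{cor}\label{cor:shift}
Let $\beta_1<\cdots<\beta_n$ be integers, $n\ge2$, and let $r=\beta_n-\beta_1$. Then $F(t+\beta_1,\ldots,t+\beta_n)$ is in $\eqp$ with period $r$. If $\beta_1=0$ and $\beta_2=1$, then on each residue class modulo $r$ it eventually equals $(t^2+\kappa t)/r-\mu$ for some integers $\kappa$ and $\mu$.
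\end{cor}

For the shifts $0,1^2,\ldots,k^2$, the second statement is the form conjectured by Wagon (see \cite{RW15}); that sequence was treated by Liu and Xin \cite{LX22}.

There are several earlier approaches. The proof in \cite{RW15} develops division and the Euclidean algorithm for eventual quasi-polynomials, covers the semigroup by translates of $\ideal{a,b}$, puts each translate in a canonical form, and locates the corners of the resulting staircase. A further reduction handles $\gcd(a,b)>1$. Shen \cite{Shen15} proved the conjecture of \cite{RW15} that $F\in\eqp$ for generators of any degree, using the base $t$ expansions of Chen, Li, and Sam \cite{CLS12} together with results on parametric integer programs. Bogart, Goodrick, and Woods \cite{BGW19} derived the same statement from their general theorem on parametric Presburger arithmetic \cite{BGW17}. Closer to the linear case, O'Neill and Pelayo \cite{OP18} determined the Ap\'ery sets of $\ideal{t+\beta_1,\ldots,t+\beta_n}$ for large $t$, and Kerstetter and O'Neill \cite{KO19} extended that work to linear families. Both rest on structure theorems for factorizations.

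The proof below uses none of these results. It needs no polynomial division and no staircase, and common divisors of the generators require no special treatment. It applies only to degree at most 1, so it does not replace \cite{Shen15,BGW19}, or the three-generator theorem of \cite{RW15}, in higher degree.

Some ingredients are borrowed. From \cite{RW15} we take the choice of $a$ and $b$, the expression of the other generators in terms of them, and the case of proportional generators. The case of a constant generator is an observation of Brauer and Shockley \cite{BS62}. Following a line of lattice points as it steps over the first quadrant is the familiar geometric proof of Sylvester's formula. That a planar semigroup is determined, up to a finite set, by its behavior along its two edges is the phenomenon behind Nathanson's theorem on iterated sumsets \cite{Nathanson72}. Our contribution is to combine these into the formula above, which we have not found in the literature.

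Section 2 illustrates the idea on an example. Section 3 deduces Theorem \ref{thm:main} from three lemmas, which are proved in Section 4. Section 5 proves Corollary \ref{cor:shift}.

\section{An Example}

Consider $S=\ideal{t,t+1,t+4}$, and put $a=t$ and $b=t+4$. Since $t+1=\frac34a+\frac14b$, the map $(x,y)\mapsto xa+yb$ projects the semigroup
\[M=\ideal{(1,0),\ \left(\tfrac34,\tfrac14\right),\ (0,1)}\]
onto $S$. Only the projection depends on $t$. The group generated by $M$ consists of four classes modulo $\Z^2$, numbered $k=0,1,2,3$, and $M$ meets class $k$ in the quadrant $\left(\frac{3k}4,\frac k4\right)+\Z_{\ge0}^2$.

The points of this group that project to a given integer are spaced along a line, with the long step $w=\frac14(t+4,-t)$. The integer is missing from $S$ when these points step over $M$: some point $z$ is too far left to be in $M$, and $z+w$ is already too low. If $z$ is in class $k$, then $z+w$ is in class $k'=(k-t)\bmod 4$. The extreme position has $z$ one unit to the left of its quadrant and $z+w$ one unit below its own, and then $z$ projects to
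\[\frac{ab}4+\left(\frac{3k}4-1\right)a+\left(\frac{k'}4-1\right)b.\]
Maximizing over $k$ gives, for large $t$,
\[F(t,t+1,t+4)=\begin{cases}
(t^2+8t)/4-1&\text{if $t\equiv0\bmod4$,}\\
(t^2+7t)/4-2&\text{if $t\equiv1\bmod4$,}\\
(t^2+6t)/4-3&\text{if $t\equiv2\bmod4$,}\\
(t^2+5t)/4-1&\text{if $t\equiv3\bmod4$.}
\end{cases}\]
For instance, $t=9$ gives $z=\left(\frac54,\frac74\right)$, $z+w=\left(\frac92,-\frac12\right)$, and $F(9,10,13)=34$.

In general, $M$ may meet a class in a quadrant with finitely many points removed. Those points project to integers of size $O(t)$, which are too small to matter (cf.\ Lemma \ref{lemma:formula}).

\section{Proof of Theorem \ref{thm:main}}

Abbreviate $S(t)=\ideal{a_1(t),\ldots,a_n(t)}$ and $F(t)=F\big(a_1(t),\ldots,a_n(t)\big)$. Throughout, $t$ is large enough that every $a_i(t)$ is positive. If $m$ is a common period of the $a_i$, it suffices to prove the theorem for each progression $t=ms+j$, with $s$ as the parameter. So we may assume that
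\[a_i(t)=\alpha_it+\beta_i,\qquad \alpha_i\ge0.\]
The coefficients are integers, because $a_i$ takes integer values at consecutive integers. We first set aside two easy cases.

\begin{lemma}\label{lemma:easy}
If some $a_i$ is constant, or if the $a_i$ are all proportional, then $F\in\eqp$ with degree at most 1.
\end{lemma}

From now on, every $\alpha_i$ is positive and the ratios $\beta_i/\alpha_i$ are not all equal. Number the generators so that these ratios are nondecreasing, and put
\[a=a_1,\qquad b=a_n,\qquad r=\alpha_1\beta_n-\alpha_n\beta_1>0.\]
Then $a_i=p_ia+q_ib$ as polynomials, where
\[v_i=(p_i,q_i)=\tfrac1r\big(\alpha_i\beta_n-\alpha_n\beta_i,\ \alpha_1\beta_i-\alpha_i\beta_1\big)\]
has nonnegative coordinates. Let $M$ and $L$ be the sets of nonnegative integer combinations and of all integer combinations of the $v_i$. Since $v_1=(1,0)$ and $v_n=(0,1)$,
\[\Z_{\ge0}^2\subseteq M\subseteq\tfrac1r\Z_{\ge0}^2\qquad\text{and}\qquad\Z^2\subseteq L\subseteq\tfrac1r\Z^2.\]

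Call the finitely many cosets of $\Z^2$ in $L$ \emph{classes}. Every class meets $M$, since $rv_i\in\Z^2$ lets us reduce the coefficient of $v_i$ modulo $r$. For each class $\gamma$, choose a leftmost point and a lowest point of $M\cap\gamma$. Let $\xi(\gamma)$ be the first coordinate of the former and $\eta(\gamma)$ the second coordinate of the latter, and let $C$ be an upper bound for all coordinates of all the chosen points. Nothing so far depends on $t$.

The parameter enters through the projection
\[\pi_t\colon L\to\Z,\qquad \pi_t(x,y)=x\,a(t)+y\,b(t).\]
It sends $v_i$ to $a_i(t)$, so $F(t)$ is the largest element of $\pi_t(L)$ whose fiber misses $M$. The next lemma describes the fibers.

\begin{lemma}\label{lemma:step}
The kernel of $\pi_t$ is generated by $w=\frac cr\big(b(t),-a(t)\big)$ for some positive integer $c$. Both $c$ and the class of $w$ depend only on $t\bmod r$.
\end{lemma}

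The last lemma is the heart of the proof. It concerns a single value of $t$, which we drop from the notation.

\begin{lemma}\label{lemma:formula}
Let $\ell=cab/r$. If $\ell\ge(C+1)(a+b)$, then
\begin{equation}\label{eqn:formula}
F=\ell-a-b+\max_{\gamma\in L/\Z^2}\big(\xi(\gamma)\,a+\eta(\gamma+w)\,b\big).
\end{equation}
\end{lemma}

To finish, fix $t\bmod r$. By Lemma \ref{lemma:step}, $\ell$ is now a quadratic polynomial in $t$ with positive leading coefficient, so (\ref{eqn:formula}) holds for large $t$. By the same lemma, the maximum in (\ref{eqn:formula}) is taken over a fixed finite list of polynomials of degree at most 1, and it eventually agrees with one of them. Hence $F\in\eqp$, with degree 2 and period $r$. \qed

\section{Proofs of Lemmas}

\begin{proof}[Proof of Lemma \ref{lemma:easy}]
Suppose one generator is the constant $m$. Among the residue classes modulo $m$ that meet $S(t)$, take the least element of $S(t)$ in each; the largest of these is $F(t)+m$. Such a least element uses each generator fewer than $m$ times, so it is the value of a polynomial in the finite set $H=\{\sum\lambda_ia_i:0\le\lambda_i<m\}$. Fixing $t\bmod m$ fixes the residues of the values $h(t)\in S(t)$, $h\in H$, and for large $t$ their order is fixed too. Thus $F(t)=h(t)-m$ eventually, for a single $h\in H$.

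If the $a_i$ are proportional, write $a_i=k_ig$ with $k_i\in\Z_+$, where $g\in\Z[t]$ has relatively prime coefficients. Then $F(t)=F(k_1,\ldots,k_n)\,g(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:step}]
Let $e(t)=\frac1r\big(b(t),-a(t)\big)$. The kernel consists of the multiples $ke(t)$ that lie in $L$. The form $\alpha_1x+\alpha_ny$ equals $\alpha_i$ at $v_i$, so it is integral on $L$, and it equals $k$ at $ke(t)$. These $k$ therefore form a subgroup $c\Z$ of $\Z$, which is nonzero because it contains $r$. Finally, $e(t+r)-e(t)=(\alpha_n,-\alpha_1)\in\Z^2$, so replacing $t$ by $t+r$ changes neither $c$ nor the class of $ce(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:formula}]
Let $R$ be the right side of (\ref{eqn:formula}). Say that a point $(x,y)$ of class $\gamma$ is \emph{left} if $x\le\xi(\gamma)-1$, and \emph{low} if $y\le\eta(\gamma)-1$. Such points are not in $M$. Since $w=(\ell/a,-\ell/b)$, if $z$ has first coordinate $x$ and $z+w$ has second coordinate $y$, then
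\begin{equation}\label{eqn:value}
\pi(z)=\ell+xa+yb.
\end{equation}

\proofPart{The bound $F\ge R$} Let $\gamma$ attain the maximum. Translating by $\Z^2$, we can choose $z\in\gamma$ with $x=\xi(\gamma)-1$ and $y=\eta(\gamma+w)-1$, so that $\pi(z)=R$ by (\ref{eqn:value}). Then $z$ is left and $z+w$ is low. As $\ell/a$ and $\ell/b$ exceed $C$, the points $z-w,z-2w,\ldots$ have negative first coordinate, and $z+2w,z+3w,\ldots$ have negative second coordinate. So the fiber of $R$ misses $M$.

\proofPart{The bound $F\le R$} The fiber of $F$ misses $M$. Its points with negative first coordinate are left, and those with first coordinate at least $C$ are not. So it contains a left point $z$ such that $z+w$ is not left. If $z+w$ is low, then $F\le R$ by (\ref{eqn:value}).

Otherwise $z+w$ is neither left nor low. If its second coordinate were at least $C$, it would differ from the chosen leftmost point of its class by an element of $\Z_{\ge0}^2$, and so it would lie in $M$. The same goes for its first coordinate, using the lowest point. Both coordinates are therefore less than $C$, and
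\[F=\pi(z+w)<C(a+b)\le\ell-a-b\le R.\qedhere\]
\end{proof}

\begin{remark}
Although the theorem does not need it, the threshold can be made explicit. Let $\alpha=\max\alpha_i$. There are at most $r$ classes, since $\Z a+\Z b$ has index $r$ in $\Z t+\Z$. By the pigeonhole principle, any sum of $r$ or more of the $v_i$ has a nonempty subsum in $\Z^2$, and deleting it preserves the class and increases neither coordinate. So the chosen points may be taken to be sums of fewer than $r$ of the $v_i$. Since $p_i,q_i\le\alpha_1p_i+\alpha_nq_i\le\alpha$, we may take $C=(r-1)\alpha$. Then (\ref{eqn:formula}) holds whenever $a(t)$ and $b(t)$ are both at least $2r^2\alpha$.
\end{remark}

\section{Proof of Corollary \ref{cor:shift}}

Every $\alpha_i$ equals 1, so the $r$ of Section 3 is $\beta_n-\beta_1$, and we saw there that $r$ is a period. If $\beta_1=0$ and $\beta_2=1$, then $e(t)=v_1-t(v_2-v_1)$ lies in $L$, so $c=1$. On each residue class modulo $r$, formula (\ref{eqn:formula}) eventually reads
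\[F(t)=\frac{t(t+r)}r+(\xi-1)t+(\eta-1)(t+r)\]
for fixed $\xi,\eta\in\frac1r\Z$. Take $\kappa=r(\xi+\eta-1)$ and $\mu=r(1-\eta)$. \qed

\begin{thebibliography}{11}

\bibitem{BGW17}
Tristram Bogart, John Goodrick, and Kevin Woods.
\newblock Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior.
\newblock {\em Discrete Analysis}, Paper 4, 2017.

\bibitem{BGW19}
Tristram Bogart, John Goodrick, and Kevin Woods.
\newblock Periodic behavior in families of numerical and affine semigroups via parametric Presburger arithmetic.
\newblock arXiv:1911.09136, 2019.

\bibitem{BS62}
Alfred Brauer and James~E. Shockley.
\newblock On a problem of Frobenius.
\newblock {\em J. Reine Angew. Math.}, 211:215--220, 1962.

\bibitem{CLS12}
Sheng Chen, Nan Li, and Steven~V. Sam.
\newblock Generalized Ehrhart polynomials.
\newblock {\em Trans. Amer. Math. Soc.}, 364(1):551--569, 2012.

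\bibitem{KO19}
Franklin Kerstetter and Christopher O'Neill.
\newblock On parametrized families of numerical semigroups.
\newblock arXiv:1909.04281, 2019.

\bibitem{LX22}
Feihu Liu and Guoce Xin.
\newblock On Frobenius numbers of shifted power sequences.
\newblock arXiv:2210.02722, 2022.

\bibitem{Nathanson72}
Melvyn~B. Nathanson.
\newblock Sums of finite sets of integers.
\newblock {\em Amer. Math. Monthly}, 79:1010--1012, 1972.

\bibitem{OP18}
Christopher O'Neill and Roberto Pelayo.
\newblock Ap\'ery sets of shifted numerical monoids.
\newblock arXiv:1708.09527, 2017.

\bibitem{RA05}
J.~L. Ram{\'\i}rez~Alfons{\'\i}n.
\newblock {\em The Diophantine Frobenius Problem}.
\newblock Oxford University Press, 2005.

\bibitem{RW15}
Bjarke Hammersholt Roune and Kevin Woods.
\newblock The parametric Frobenius problem.
\newblock {\em Electron. J. Combin.}, 22:\#P2.36, 2015.

\bibitem{Shen15}
Bobby Shen.
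\newblock The parametric Frobenius problem and parametric exclusion.
\newblock arXiv:1510.01349, 2015.

\end{thebibliography}

\end{document}
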